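\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\nil}{{\mathfrak n}}

\begin{document}

\title[Separable and Frobenius polynomials]{Separable and Frobenius
polynomials.\\~\\ {\em A solution of Miyashita's problem.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miyashita conjectured in 1979 that every separable polynomial in a skew
polynomial ring $B[X;\rho,D]$ is Frobenius. We show that this fails in
every degree $m\geq 2$, with $B$ a finite-dimensional algebra, and that
it fails also for Hirata separable polynomials over commutative domains.
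We then determine exactly over which ground rings the conjecture is true
in automorphism type. For a commutative ring $k$, separable polynomials
of degree $m$ in $B[X;\rho]$ are Frobenius for all $k$-algebras $B$ if
and only if the powers of the ideal $m(m-1)k$ stabilise. In this type the
conjecture thus holds for algebras over any field, and fails over the
integers in every degree $m\geq 2$.
\end{abstract}
\maketitle

\section{Introduction}
A separable algebra which is faithful, finitely generated and projective
over a commutative ring is a Frobenius algebra, by a theorem of S.\ Endo
and Y.\ Watanabe \cite[Theorem~4.2]{EndWat:sep}. For separable extensions
of non-commutative rings \cite{HirSug:sem} the analogous statement is
false (see \cite{CaeKad:bis} for examples). Y.\ Miyashita \cite{Miy:ske}
studied the extensions obtained by adjoining to a ring $B$ a root of a
monic polynomial in a skew polynomial ring $B[X;\rho,D]$, and asked
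whether for them separability does imply the Frobenius property. The
affirmative answer became known as {\em Miyashita's conjecture}. It was
confirmed under additional hypotheses on the ring or on the polynomial by
T.\ Nagahara and S.\ Ikehata; see \cite{Nag:not}, \cite{Ike:sep},
\cite{Ike:sep2}, and \cite{YamIke:fro} for the history of the problem.
The extensions in question are always Frobenius in a twisted sense, as
explained in the recent paper \cite{Yam:cri}, so the problem is whether
separability removes the twist. To our knowledge it has remained open,
even for $D=0$. Here we solve it both in general and for $D=0$.

Section~2 contains Miyashita's criteria and counterexamples with
$D\neq 0$. For every $m\geq 2$ we find an algebra of dimension $m^2$ over
which $X^m$ is separable but not even quasi-Frobenius. We also find a
Hirata separable polynomial over a commutative domain which is not
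Frobenius. The next two sections concern the automorphism type, $D=0$,
where the answer depends on the arithmetic of the integer $N=m(m-1)$. In
Section~3 we prove that a separable polynomial of degree $m$ in
$B[X;\rho]$ is Frobenius if $N$ lies in the Jacobson radical of $B$, or if
$N^rB=N^{r+1}B$ for some $r$. This covers all algebras over fields and all
rings of positive characteristic, with no restriction on $\rho$ or on the
coefficients. In Section~4 we prove the converse: if the ideals $N^rk$ of
a commutative ring $k$ do not stabilise, then there is a counterexample of
degree $m$ over a commutative $k$-algebra. Some consequences are collected
in Section~5.

Our notation is as follows. Rings and ring maps are unital. The Jacobson
radical and the group of units of a ring $B$ are denoted by $J(B)$ and
$B^\times$. For a ring extension $B\to A$, $\Hom_B(A,B)$ is the
$(B,A)$-bimodule of right $B$-linear maps, with
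$(b\cdot\phi\cdot a)(a')=b\phi(aa')$.

The letter $\rho$ always stands for a ring automorphism, and $D$ for a
$\rho$-derivation, i.e., an additive map such that
$D(bb')=D(b)\rho(b')+bD(b')$. Polynomials in $B[X;\rho,D]$ have their
coefficients on the right and are multiplied by the rule
$bX=X\rho(b)+D(b)$. We write $B[X;\rho]$ if $D=0$, and we put
$T_i=1+\rho+\dots+\rho^{i-1}$.

\section{Separable polynomials which are not Frobenius}
Recall that an extension $B\to A$ is {\em separable} if there is an
$A$-central element of $A\otimes_BA$ which the product maps to $1$. It is
{\em Hirata separable} if the $(A,A)$-bimodule $A\otimes_BA$ is a direct
summand of a finite direct sum of copies of $A$; this is a stronger
condition. It is {\em Frobenius} if $A$ is a finitely generated projective
right $B$-module and the $(B,A)$-bimodules $A$ and $\Hom_B(A,B)$ are
isomorphic. For a {\em quasi-Frobenius} extension \cite{Mul:qua} one only
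requires each of these two bimodules to be a direct summand of a finite
direct sum of copies of the other.

Let $R=B[X;\rho,D]$ and let
$$
f=\sum_{i=0}^mX^ia_i\in R,\qquad a_m=1,\qquad fR=Rf .
$$
Put $A=R/fR$ and let $x$ be the class of $X$. Then $1,x,\dots,x^{m-1}$ is
a left and a right $B$-basis of $A$. The polynomial $f$ is called
separable, Hirata separable or Frobenius if the extension $B\to A$ is so.
Whenever we use these terms, $f$ is understood to be monic with $fR=Rf$.
For $n\in\ZZ$ and $0\leq j<m$ define
$$
V_n=\{v\in A\;|\;\forall b\in B,\; bv=v\rho^n(b)\},\qquad
y_j=\sum_{i=j+1}^mx^{i-j-1}a_i .
$$
We rely on the following results of \cite[Proposition~1.4, Theorems~1.8
and~1.9, Proposition~1.13]{Miy:ske}. Direct proofs are given in
\cite[Proposition~2.5, Theorems~1.1--1.3]{Yam:cri}.

\begin{theorem}[Miyashita]\label{thm.miy}
With the above notation:

(1) Let $E:A\to B$ take the right coefficient of $x^{m-1}$. Then
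$\Hom_B(A,B)$ is a free right $A$-module with basis $E$, and
$E\cdot b=\rho^{m-1}(b)\cdot E$ for all $b\in B$.

(2) $f$ is separable if and only if there exists $h\in V_{1-m}$ such that
\begin{equation}\label{eq.sep}
\sum_{j=0}^{m-1}y_jhx^j=1 .
\end{equation}

(3) $f$ is Hirata separable if and only if there exist finitely many
$g_i\in V_0$, $h_i\in V_{1-m}$ such that $\sum_ig_ix^{m-1}h_i=1$ and
$\sum_ig_ix^jh_i=0$ for $0\leq j\leq m-2$.

(4) $f$ is Frobenius if and only if $V_{1-m}$, or equivalently $V_{m-1}$,
contains a unit of $A$.
\end{theorem}

The $A$-central elements of $A\otimes_BA$ are exactly the tensors
$\sum_jy_jh\otimes_Bx^j$ with $h\in V_{1-m}$
\cite[Remark~3.2]{Yam:cri}. The problem is therefore whether the existence
of a normalised central tensor implies the existence of one with $h$
invertible. If $m=1$ or $\rho$ is the identity, then $1\in V_{m-1}$ and
there is nothing to prove. From now on $m\geq 2$.

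\begin{theorem}\label{thm.finite}
Let $K$ be a field with at least $m$ elements. There is a $K$-algebra $B$
of dimension $m^2$, with $K$-linear $\rho$ and $D$, such that $X^m$ is a
central separable polynomial in $B[X;\rho,D]$ which is not Frobenius. The
extension $B\to A$ is not even quasi-Frobenius.
\end{theorem}
\begin{proof}
Let $\Lambda=K^m$, with primitive idempotents $e_i$, $i\in\ZZ/m\ZZ$, and
let $\rho(e_i)=e_{i+1}$. Choose $\mu=\sum_i\mu_ie_i$ with distinct
$\mu_i\in K$. Form the skew Laurent ring $\Lambda[t^{\pm1}]$ in which
$t\lambda=\rho(\lambda)t$ for $\lambda\in\Lambda$, and extend $\rho$ by
$\rho(t)=t$. The inner $\rho$-derivation
$D(b)=bt^{-1}\mu-t^{-1}\mu\rho(b)$ satisfies
$$
D(t^j\lambda)=t^{j-1}(\mu-\rho^{-j}(\mu))\rho(\lambda).
$$
This vanishes for $j=0$ and $j=m$. Hence $D$ preserves both $\Lambda[t]$
and its ideal $(t^m)$, and $\rho$, $D$ pass to $B=\Lambda[t]/(t^m)$. In
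$R=B[X;\rho,D]$ we have
\begin{equation}\label{eq.rel}
\lambda X=X\rho(\lambda),\qquad tX-Xt=\mu-\rho^{-1}(\mu).
\end{equation}
Since $\rho^m=1$, the element $X^m$ commutes with $\Lambda$, and
$tX^m-X^mt=X^{m-1}T_m(\mu-\rho^{-1}(\mu))=0$. Thus $X^m$ is central, and
$A=R/X^mR$ has dimension $m^3$.

For each $i\in\ZZ/m\ZZ$ let $M_i$ be a vector space with basis
$w_0,\dots,w_{m-1}$. Let $e_{i+j}$ act as the projection onto $Kw_j$, and
put
$$
t\cdot w_j=w_{j+1},\qquad x\cdot w_j=(\mu_{i+j}-\mu_i)w_{j-1},
$$
where $w_{-1}=w_m=0$. As $\mu_{i+j}-\mu_i$ vanishes for $j=0$ and $j=m$,
the operator $tx-xt$ multiplies every $w_j$ by $\mu_{i+j}-\mu_{i+j+1}$.
This is the second of relations (\ref{eq.rel}). The remaining relations of
$A$ are immediate, so $M_i$ is a left $A$-module. The scalars
$\mu_{i+j}-\mu_i$ are non-zero for $0<j<m$, hence the image of $A$ in
$\End_K(M_i)$ contains all matrix units. The modules $M_i$ are pairwise
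non-isomorphic, because the kernel of $x$ in $M_i$ is $e_i\cdot M_i$.
Therefore $A\to\prod_i\End_K(M_i)$ is surjective, and it is bijective by
comparison of dimensions. In particular $A$ is a separable $K$-algebra.
The image in $A\otimes_BA$ of a separability element of $A\otimes_KA$
shows that $B\to A$ is separable.

Now let $v\in V_n$, where $m$ does not divide $n$. Then
$ve_i=e_{i-n}v$, so in $M_i$ we have
$v\cdot w_0\in e_{i-n}\cdot M_i\subseteq t\cdot M_i$. Since $v$ commutes
with $t$, it maps all of $M_i$ into the proper subspace $t\cdot M_i$.
Consequently
\begin{equation}\label{eq.proper}
1\notin V_{m-1}A,\qquad 1\notin V_{1-m}A,
\end{equation}
and $X^m$ is not Frobenius. Finally, by Theorem~\ref{thm.miy}~(1), the
bimodule maps $\Hom_B(A,B)\to A$ are given by $E\mapsto v$ with
$v\in V_{1-m}$, and those in the opposite direction by
$1\mapsto E\cdot v'$ with $v'\in V_{m-1}$. If either bimodule were a
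summand of a finite direct sum of copies of the other, then $1$ would lie
in $V_{m-1}V_{1-m}$ or in $V_{1-m}V_{m-1}$, contrary to (\ref{eq.proper}).
\end{proof}

The conjecture cannot be saved by assuming that $B$ is a commutative
domain, nor by strengthening separability to Hirata separability.

\begin{proposition}\label{prop.hirata}
Over any field $K$ of characteristic different from $2$ there is a
finitely generated commutative domain $B$ and a Hirata separable quadratic
polynomial in some $B[X;\rho,D]$ which is not Frobenius.
\end{proposition}
\begin{proof}
Consider the domain $\hat B=K[\lambda,v,t]/(\lambda^2-t^2v^2-1)$. Let
$\rho$ fix $\lambda$, $v$ and send $t$ to $-t$, and let
$D(b)=\lambda(b-\rho(b))/t$. This is a $\rho$-derivation of $\hat B$. In
$\hat B[X;\rho,D]$ we have $tX+Xt=2\lambda$, and the elements $\lambda$,
$v$, $t^2$, $X^2$ are central. Put $f=X^2-v^2$ and
$\hat A=\hat B[X;\rho,D]/(f)$. Declare $\lambda$, $v$, $t$ to be odd and
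$X$ to be even. Both $\rho$ and $D$ preserve parity, so they restrict to
the even part $B$ of $\hat B$. The ring $A=B[X;\rho,D]/(f)$ is the even
part of $\hat A$.

The odd element $s=tx-\lambda=\frac12(tx-xt)$ satisfies $st=-ts$ and
$s^2=\lambda^2-t^2v^2=1$. Thus the three pairs
$$
(g_i,h_i)=(\lambda t,\tfrac12\lambda s),\quad(-t^3v,\tfrac12vs),\quad
(-1,\tfrac12ts)
$$
lie in $V_0\times V_{-1}$. They satisfy
$\sum_ig_ih_i=\frac12(\lambda^2-t^2v^2-1)ts=0$ and
$\sum_ig_ixh_i=\frac12(tx-xt)s=1$, so $f$ is Hirata separable.

Suppose that $u\in V_1$ is a unit of $A$. It anticommutes with
$\lambda t\in B$, hence with $t$, since $\lambda$ is a central
non-zero-divisor of $\hat A$. Therefore $su$ and its inverse commute with
$t$. The commutator of $t$ with $b+xb'$, where $b,b'\in\hat B$, equals
$2sb'$, so the centraliser of $t$ is $\hat B$. It follows that $su$ is an
odd unit of $\hat B$.

Put $y=\lambda+tv$, a unit with inverse $\lambda-tv$. Then
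$\hat B[t^{-1}]$ is the Laurent polynomial ring $K[y^{\pm1},t^{\pm1}]$.
As $t$ is not invertible in $\hat B$, the units of $\hat B$ are the
elements $\alpha y^n$ with $\alpha\in K^\times$, $n\in\ZZ$. The parity
automorphism sends $\alpha y^n$ to $(-1)^n\alpha y^{-n}$, which never
equals $-\alpha y^n$. Hence there is no odd unit, and $f$ is not
Frobenius.
\end{proof}

\section{Frobenius polynomials of automorphism type}
In this section $D=0$ and $N=m(m-1)$. Our aim is the following

\begin{theorem}\label{thm.pos}
Let $B$ be any ring and let $f\in B[X;\rho]$ be a separable polynomial of
degree $m$. Then $f$ is Frobenius in each of the following cases:

(1) $N$ is invertible in $B$;

(2) $N\in J(B)$;

(3) $N^rB=N^{r+1}B$ for some $r\geq1$.
\end{theorem}

The use of the derivative of $f$ and of the coefficients $a_0$, $a_1$ in
this problem goes back to \cite{Nag:not} and \cite{Ike:sep}. Case (1)
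belongs with the results on discriminants in those papers, and we claim no
novelty for it. The essential case is (2), in which the derivative need
not be invertible. The proof takes four lemmas. The first of them allows
one to read equation (\ref{eq.sep}) in a commutative ring.

For $n\in\ZZ$ let $Z_n=\{z\in B\;|\;\forall b\in B,\; bz=z\rho^n(b)\}$.
Then $Z_nZ_l\subseteq Z_{n+l}$ and $\rho(Z_n)=Z_n$. The external direct
sum $Z=\bigoplus_nZ_n$ is thus a graded ring with an automorphism $\rho$,
and summation is a ring map $Z\to B$ which commutes with $\rho$. We refer
to the grading as the {\em weight}. A homogeneous element $z$ is normal,
i.e., $zZ=Zz$ and $zB=Bz$. Let $\nil$ be the sum of the nilpotent ideals
$zZ$, where $z$ runs over all nilpotent homogeneous elements. This is a
graded, $\rho$-stable nil ideal, and its image in $B$ lies in $J(B)$. Put
$$
S=Z/\nil .
$$
No non-zero homogeneous element of $S$ is nilpotent.

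\begin{lemma}\label{lemma.comm}
The ring $S$ is commutative, and
\begin{equation}\label{eq.kill}
z(\rho^n(s)-s)=0,\qquad\forall z\in S_n,\; s\in S.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that the commutator $c$ of two homogeneous elements of $S$ is
non-zero. Then $c$ is not nilpotent, so there is a graded ideal $Q$ which
is maximal among those containing no power of $c$. Let $\bar S=S/Q$. If
$y,y'\in\bar S$ are non-zero and homogeneous, then each of the ideals
$y\bar S$, $y'\bar S$ contains a power of $c$. So does their product
$yy'\bar S$, whence $yy'\neq0$. The non-zero homogeneous elements of
$\bar S$ therefore form a multiplicative set of normal non-zero-divisors.
Inverting them we embed $\bar S$ in a graded ring $F$, in which all
non-zero homogeneous elements are invertible.

If $0\neq y\in\bar S_n$ and $s\in S$, then $y^{-1}\bar sy$ is the class
of $\rho^n(s)$. Conjugation by $y$ thus depends only on the weight of $y$.
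Every non-zero element of $F_0$ is a quotient of two elements of the same
weight, so $F_0$ is central. The weights which occur in $F$ form a
subgroup $d\ZZ$, and $F$ is generated by $F_0$, one non-zero element of
weight $d$, and its inverse. Hence $F$ is commutative and $c\in Q$, a
contradiction. Equation (\ref{eq.kill}) now follows from $sz=z\rho^n(s)$.
\end{proof}

Since $fR=Rf$, comparison of degrees and leading coefficients gives
$bf=f\rho^m(b)$ for all $b\in B$, and $Xf=f(X-c)$ for some $c\in B$. The
first equality says that $a_i\in Z_{m-i}$, and we regard $a_i$ as an
element of $Z$, or of $S$, of this weight. The second says that
$$
c=\rho(a_{m-1})-a_{m-1}\in Z_1,\qquad
\rho(a_i)-a_i=a_{i+1}c\quad(0\leq i<m).
$$
By (\ref{eq.kill}) with $z=c$ and $s=a_{m-1}$ we have $c^2=0$ in $S$, so
$c=0$ in $S$. Thus {\em all the $a_i$ are fixed by $\rho$ in $S$}.

Grade $Z[X;\rho]$ by giving $X$ weight $1$, so that $f$ is homogeneous of
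weight $m$. The map $Z[X;\rho]\to B[X;\rho]$ is injective on each
homogeneous component. Furthermore $V_n=\bigoplus_{i<m}x^iZ_{n-i}$ is the
image in $A$ of the component of weight $n$. Take $h$ as in
(\ref{eq.sep}), lift it to $H\in Z[X;\rho]$ of weight $1-m$, and put
$Y_j=\sum_{i>j}X^{i-j-1}a_i$. The remainder of $\sum_jY_jHX^j-1$ on
division by $f$ is homogeneous of weight $0$. It vanishes in $B[X;\rho]$,
hence in $Z[X;\rho]$. Therefore
$$
\sum_jY_jHX^j-1\in fZ[X;\rho].
$$
We now pass to $S[X;\rho]$ and identify it additively with the commutative
polynomial ring $S[X]$, by means of right coefficients. Left
multiplication by a polynomial with $\rho$-fixed coefficients is the same
in both rings. Moreover $HX^j=X^j\rho^j(H)$ in $S[X;\rho]$, where $\rho$
acts on coefficients. We conclude that
\begin{equation}\label{eq.main}
\sum_{i=1}^ma_iX^{i-1}T_i(H)\equiv1\pmod f\qquad\mbox{in } S[X].
\end{equation}

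Write $f'=\sum_iiX^{i-1}a_i$. For a prime ideal $Q$ of $S$, not
necessarily graded, let $\kappa(Q)$ be the field of fractions of $S/Q$,
and put
$$
g(Q)=\gcd\{m-i\;|\;a_i\notin Q\},\qquad w_Q=\prod_{a_i\notin Q}a_i .
$$
For any $z\in S$, the integers $n$ such that $z(\rho^n-1)(S)=0$ form a
subgroup of $\ZZ$. Hence (\ref{eq.kill}) implies
\begin{equation}\label{eq.period}
w_Q(\rho^{g(Q)}-1)(S)=0 .
\end{equation}

\begin{lemma}\label{lemma.local}
Let $Q$ be a prime ideal of $S$, $\kappa=\kappa(Q)$ and $g=g(Q)$.

(1) If $a_0\notin Q$, then $g$ divides $m$. If $a_0\in Q$, then
$a_1\notin Q$ and $g$ divides $m-1$.

(2) There exists $s\in S$ such that $T_g(s)\notin Q$.

(3) If $g\neq0$ in $\kappa$, then $f'$ is prime to $f$ in $\kappa[X]$.
\end{lemma}
\begin{proof}
If $a_0\in Q$, then setting $X=0$ in (\ref{eq.main}) gives $a_1H(0)=1$ in
$\kappa$. This proves (1). By (\ref{eq.period}), the equalities
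$T_{qg}(H)=qT_g(H)$ and $T_{qg+1}(H)=qT_g(H)+H$ hold in $\kappa[X]$ for
all $q\geq0$. The sums below run over those $i\geq1$ for which
$a_i\notin Q$.

Suppose that $a_0\notin Q$. Then $g$ divides all such $i$. With
$G=\sum_i(i/g)a_iX^{i-1}$, equation (\ref{eq.main}) becomes
$GT_g(H)\equiv1\pmod f$ in $\kappa[X]$. So some coefficient of $T_g(H)$ is
not in $Q$, and $G$ is prime to $f$. Since $f'=gG$, assertions (2) and (3)
follow.

Suppose that $a_0\in Q$. Then $g$ divides $i-1$ for all such $i$, and
$f=XF$ in $\kappa[X]$, with $F$ of degree $m-1\geq1$. With
$G=\sum_i((i-1)/g)a_iX^{i-1}$, equation (\ref{eq.main}) becomes
$GT_g(H)+FH\equiv1\pmod f$. Thus $GT_g(H)\equiv1\pmod F$, which gives (2).
If $g\neq0$ in $\kappa$, then $f'=F+gG$ is prime to $F$. It is also prime
to $X$, as $f'(0)=a_1\neq0$.
\end{proof}

The next lemma says that in characteristic $p$ the set of primes $Q$ for
which $p$ divides $g(Q)$ is open as well as closed.

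\begin{lemma}\label{lemma.idem}
Let $p$ be a prime number and let $I$ be the ideal of $S/pS$ generated by
those $a_j$ for which $p$ does not divide $m-j$. Then $I$ is generated by
a $\rho$-fixed idempotent $\varepsilon_p$ of weight $0$.
\end{lemma}
\begin{proof}
Let $Q$ be a prime ideal of $S$ containing $p$ and all the generators
$a_j$ of $I$. Then $p$ divides $g=g(Q)$. Take $s$ as in
Lemma~\ref{lemma.local}~(2). For a generator $a_j$ put $d=\gcd(g,m-j)$, so
that $p$ divides $g/d$. Equations (\ref{eq.kill}) and (\ref{eq.period})
give $a_jw_Q(\rho^d-1)(S)=0$, and therefore
$$
a_jw_QT_g(s)=(g/d)\,a_jw_QT_d(s)\in pS .
$$
Thus $w_QT_g(s)$ annihilates $I$ and does not lie in $Q$. This shows that
no prime ideal of $S/pS$ contains both $I$ and its annihilator. Both
ideals are graded, so $1=\varepsilon_p+\varepsilon'$ with $\varepsilon_p$,
$\varepsilon'$ of weight $0$, $\varepsilon_p\in I$ and $\varepsilon'I=0$.
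Hence $\varepsilon_p$ is the identity element of $I$. It is fixed by
$\rho$, because $\rho(I)=I$.
\end{proof}

\begin{lemma}\label{lemma.unit}
Let $q$ be an integer, possibly zero, whose image in $B$ lies in $J(B)$,
and let $U\in Z[X;\rho]$. Suppose that the coefficients of $U$ are fixed
by $\rho$ in $S/qS$, and that $U$ is prime to $f$ in $\kappa(Q)[X]$ for
every prime ideal $Q$ of $S$ containing $q$. Then the image $u$ of $U$ in
$A$ is a unit.
\end{lemma}
\begin{proof}
Dividing by $f$ in $Z[X;\rho]$, write $UX^j=fG_j+\sum_{i<m}X^iM_{ij}$ for
$0\leq j<m$. The image over $S/qS$ of the matrix $M=(M_{ij})$ represents
multiplication by $U$ on the commutative algebra $(S/qS)[X]/(f)$. Its
determinant lies in no prime ideal, so $M$ is invertible over $S/qS$. The
map $Z\to B/J(B)$ factors through $S/qS$. Hence $M$ is invertible over
$B/J(B)$, and therefore over $B$. Over $B$ it represents left
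multiplication by $u$ on the right $B$-module $A$. This map is thus
bijective, i.e., $u$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.pos}]
By Theorem~\ref{thm.miy}~(4) we have to find a unit in $V_{m-1}$.

(1) The inverse of $N$ lies in the centre $Z_0$ of $B$, so $N$ is
invertible in $S$. By Lemma~\ref{lemma.local}, every $g(Q)$ divides $N$,
and $f'$ is prime to $f$ over every $\kappa(Q)$. Since $f'$ has weight
$m-1$, Lemma~\ref{lemma.unit} with $q=0$ and $U=f'$ gives the required
unit.

(2) Let $q$ be the product of the distinct primes dividing $N$. It is
central in $B$ and has a power in $J(B)$, so $q\in J(B)$. For each of
these primes $p$ lift $\varepsilon_p$ to an element of $Z_0$, denoted by
the same letter, and define an element of $Z[X;\rho]$ of weight $m-1$ by
$$
U_p=\begin{cases}
f'\varepsilon_p+X^{m-1}(1-\varepsilon_p)&\mbox{if $p$ divides $m$},\\
f'\varepsilon_p+a_1(1-\varepsilon_p)&\mbox{if $p$ divides $m-1$}.
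\end{cases}
$$
The coefficients of $U_p$ are fixed by $\rho$ in $S/pS$. Let $Q$ be a
prime ideal of $S$ containing $p$. If $\varepsilon_p=1$ in $\kappa(Q)$,
then $p$ does not divide $g(Q)$, and $U_p$ reduces to $f'$, which is prime
to $f$ by Lemma~\ref{lemma.local}~(3). Otherwise $\varepsilon_p=0$ in
$\kappa(Q)$ and $p$ divides $g(Q)$, and we use
Lemma~\ref{lemma.local}~(1). If $p$ divides $m$, then $g(Q)$ cannot divide
$m-1$, so $a_0\notin Q$ and $X^{m-1}$ is prime to $f$. If $p$ divides
$m-1$, then $g(Q)$ cannot divide $m$, so $a_1\notin Q$. In all cases $U_p$
is prime to $f$ in $\kappa(Q)[X]$.

Choose integers $n_p$ congruent to $1$ modulo $p$ and to $0$ modulo $q/p$.
Since $S/qS=\prod_pS/pS$, the element $U=\sum_pn_pU_p$ satisfies the
hypotheses of Lemma~\ref{lemma.unit}. Its image is a unit of $A$ which
lies in $V_{m-1}$.

(3) Write $N^r=N^{2r}b$ with $b\in B$. Then $e=N^rb$ is an identity
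element for the $\rho$-stable ideal $N^rB$, so it is a central idempotent
fixed by $\rho$. The integer $N$ is invertible in $eB$ and nilpotent in
$(1-e)B$. The extension $B\to A$ is the product of the separable
extensions defined by $ef$ and $(1-e)f$. Cases (1) and (2) give a unit in
each factor, and the sum of these is a unit in $V_{m-1}$.
\end{proof}

\begin{corollary}\label{cor.field}
If $B$ is an algebra over a field, a ring of positive characteristic, or a
one-sided artinian ring, then every separable polynomial in $B[X;\rho]$ is
Frobenius.
\end{corollary}
\begin{proof}
In each case the chain of ideals $N^rB$ stabilises for every integer $N$.
\end{proof}

\section{The arithmetic obstruction}
We keep the assumptions $D=0$, $N=m(m-1)$, and show that
Theorem~\ref{thm.pos}~(3) gives the exact condition on a ground ring.

\begin{theorem}\label{thm.main}
For a commutative ring $k$ and an integer $m\geq2$ the following are
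equivalent:

(1) For every $k$-algebra $B$ and every automorphism $\rho$ of $B$, all
separable polynomials of degree $m$ in $B[X;\rho]$ are Frobenius.

(2) The same holds for all reduced commutative $k$-algebras $B$ and all
$k$-algebra automorphisms $\rho$ such that $\rho^N=1$.

(3) $N^rk=N^{r+1}k$ for some $r\geq1$.
\end{theorem}

The counterexamples are glued from pieces on which the polynomial is
Frobenius. The solutions of (\ref{eq.sep}) agree automatically where the
pieces meet, whereas the units of $V_{m-1}$ cannot be made to agree. This
can be seen already in a small example.

\begin{example}\label{ex.small}
Let $C=\ZZ[z]$, where $z=\frac12(1+\sqrt{-15})$, and let $\rho(z)=1-z$.
The ring map $\psi:C\to\ZZ/5\ZZ$, $z\mapsto3$, satisfies
$\psi\circ\rho=\psi$. Put
$$
B=\{(n,\beta)\in\ZZ\times C\;|\;n\bmod5=\psi(\beta)\},\qquad
f=X^2-X(5,0)+(6,1),
$$
with $\rho$ acting on the second component. Then $f\in B[X;\rho]$ is
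separable but not Frobenius.
\end{example}
\begin{proof}
The components of $f$ are the central polynomials $(X-2)(X-3)\in\ZZ[X]$
and $X^2+1\in C[X;\rho]$. The element $h=x(2,-z)-(5,0)$ lies in $V_{-1}$.
It satisfies (\ref{eq.sep}), because $(2x-5)^2=1$ in the first component
and $-x^2(z+\rho(z))=1$ in the second.

Let $u=(n_0,\beta_0)+x(n_1,\beta_1)\in V_1$ be a unit. It anticommutes
with $(0,\sqrt{-15})\in B$, so $\beta_0=0$, and then
$\beta_1\in C^\times=\{\pm1\}$. Hence $n_0+2n_1\equiv\pm2\pmod5$. But
$n_0+2n_1$ is the value at $x=2$ of the first component of $u$, so it
equals $\pm1$. This is a contradiction.
\end{proof}

In general we glue two pieces to the generic separable polynomial, and we
need to know the units of the algebra which it defines. Let
$a_0,\dots,a_{m-1}$ be indeterminates, write
$$
f_P=X^m+\sum_{i<m}X^ia_i=\prod_{i=1}^m(X-r_i),\qquad
\Delta=\prod_{i=1}^mf_P'(r_i)\in\ZZ[a_0,\dots,a_{m-1}],
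$$
and put $P=k[a_0,\dots,a_{m-1},\Delta^{-1}]$ and $A_P=P[X]/(f_P)$. The
element $f_P'(x)$ has norm $\Delta$, so it is a unit of $A_P$.

\begin{lemma}\label{lemma.generic}
If $k$ is a domain of characteristic $0$, then every unit of $A_P$ has the
form $\alpha f_P'(x)^c\Delta^d$, with $\alpha\in k^\times$ and
$c,d\in\ZZ$.
\end{lemma}
\begin{proof}
Let $K$ be the field of fractions of $k$. The assignment $x\mapsto r_1$
embeds $A_P$ in $K[r_1,\dots,r_m,\Delta^{-1}]$, and the image is fixed by
all permutations of $r_2,\dots,r_m$. By unique factorisation, a unit $u$
is a non-zero scalar multiple of $\prod_{i<j}(r_i-r_j)^{e_{ij}}$.
Invariance forces the exponents $e_{1j}$ to have a common value $e$. It
also forces the exponents $e_{ij}$ with $i\geq2$ to have a common value.
The latter is even, say $2d$, since a transposition changes the sign of
$\prod_{2\leq i<j}(r_i-r_j)$. (For $m=2$ put $d=0$.) Thus
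$u=\alpha f_P'(x)^{e-2d}\Delta^d$ with $\alpha\in K^\times$.

Both $\alpha$ and $\alpha^{-1}$ lie in $A_P\cap K$. This equals $P\cap K$,
because $1,x,\dots,x^{m-1}$ are linearly independent over the field of
fractions of $P$. Separable polynomials of degree $m$ exist in every
characteristic, so no prime number divides all the coefficients of a power
of $\Delta$. Hence $\beta\Delta^r\in k[a_0,\dots,a_{m-1}]$, with
$\beta\in K$, implies $\beta\in k$. Therefore $P\cap K=k$ and
$\alpha\in k^\times$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
(3) $\Rightarrow$ (1) follows from Theorem~\ref{thm.pos}~(3), and (1)
$\Rightarrow$ (2) is clear.

(2) $\Rightarrow$ (3). Suppose that (3) fails. Then the multiplicative set
$\{N^r(1-N\alpha)\;|\;r\geq0,\;\alpha\in k\}$ does not contain $0$, so it
is disjoint from some prime ideal. We replace $k$ by its quotient by this
ideal. Thus $k$ is a domain in which $N$ is neither zero nor invertible.
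In particular $k$ has characteristic $0$. We construct a counterexample
to~(2).

Put $n=m-1$. For $g\in\{n,m\}$ define
$$
C_g=k[w^{\pm1},z_1,\dots,z_g]/(z_1+\dots+z_g-1),\qquad
f_g=X^m-X^{m-g}w .
$$
Let $\rho$ fix $w$ and permute $z_1,\dots,z_g$ cyclically. Then
$bf_g=f_g\rho^m(b)$ for $b\in C_g$, and $Xf_g=f_gX$. Write
$A_g=C_g[X;\rho]/(f_g)$. Since $C_g$ is a polynomial ring over
$k[w^{\pm1}]$, it is a domain, and its units are the elements
$\gamma w^s$ with $\gamma\in k^\times$, $s\in\ZZ$.

Let $L_g=k[g^{-1},w^{\pm1}]$. The $k[w^{\pm1}]$-algebra map
$\psi_g:C_g\to L_g$, $z_i\mapsto g^{-1}$, satisfies
$\psi_g\circ\rho=\psi_g$. The values of $\Delta$ at the coefficients of
$f_m$ and $f_n$ are $\pm m^mw^{m-1}$ and $-n^nw^m$ respectively. Hence
there is a $k$-algebra map $\phi_g:P\to L_g$ which takes $f_P$ to $f_g$.
Define
$$
B=\{(b,b_n,b_m)\in P\times C_n\times C_m\;|\;
\phi_g(b)=\psi_g(b_g)\mbox{ for }g=n,m\}.
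$$
This is a reduced commutative $k$-algebra. Let $\rho$ act componentwise,
and trivially on $P$, so that $\rho^N=1$. The triple $f=(f_P,f_n,f_m)$ is
a monic polynomial in $R=B[X;\rho]$ with $fR=Rf$. The ring $A=R/fR$
consists of those $(v,v_n,v_m)\in A_P\times A_n\times A_m$ for which $v$
and $v_g$ have the same image in the commutative ring $L_g[X]/(f_g)$, for
$g=n,m$.

First we show that $f$ is separable. Extend $\rho$ to $A_g$ by
$\rho(x)=x$. Since $hx=x\rho(h)$, equation (\ref{eq.sep}) reads
$$
f_P'(x)h=1,\qquad x^nT_m(h)-wh=1,\qquad x^{m-1}T_m(h)=1
$$
in $A_P$, $A_n$ and $A_m$ respectively. The element $\eta=x^nw^{-1}$ is a
central idempotent of $A_n$. Put
$$
h_P=f_P'(x)^{-1},\qquad h_n=w^{-1}(\eta z_1-(1-\eta)),\qquad
h_m=xw^{-1}z_1 .
$$
Each of these lies in $V_{1-m}$ of its own ring, because $\rho^g=1$ on
$C_g$. Clearly $h_P$ and $h_m$ solve their equations. So does $h_n$, since
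$T_m(h_n)=T_n(h_n)+h_n$ and
$$
x^nT_m(h_n)-wh_n=w\eta T_n(h_n)-w(1-\eta)h_n=\eta+(1-\eta)=1 .
$$
In $L_g[X]/(f_g)$ equation (\ref{eq.sep}) becomes $f_g'(x)h=1$, which has
only one solution. Therefore $h_P$ and $h_g$ have the same image there,
and $(h_P,h_n,h_m)$ belongs to $A$. By Theorem~\ref{thm.miy}~(2), $f$ is
separable.

Now suppose that $(u_P,u_n,u_m)\in V_{m-1}$ is a unit of $A$. By
Lemma~\ref{lemma.generic}, $u_P=\alpha f_P'(x)^c\Delta^d$ with
$\alpha\in k^\times$. Write $u_g=\sum_{i<m}x^i\beta_{g,i}$. The triple
whose only non-zero entry is $gz_1-1\in C_g$ lies in $B$. Applying the
definition of $V_{m-1}$ to it, we find
$g(\rho^i(z_1)-\rho^{m-1}(z_1))\beta_{g,i}=0$. Hence
\begin{equation}\label{eq.support}
\beta_{g,i}=0\quad\mbox{unless}\quad i\equiv m-1\pmod g .
\end{equation}

For $g=m$ this gives $u_m=x^{m-1}\beta$ with $\beta\in C_m$. As $x$ is
invertible in $A_m$, so is $\beta$, and comparison of constant terms shows
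that $\beta\in C_m^\times$. Thus $\beta=\gamma w^s$ with
$\gamma\in k^\times$. In $L_m[X]/(f_m)=k[m^{-1},x^{\pm1}]$, where $w=x^m$,
we obtain
$$
\pm\alpha\,m^{c+md}\,x^{(m-1)(c+md)}=\gamma\,x^{m-1+ms}.
$$
The exponents of $x$ show that $c\equiv1\pmod m$. In particular neither
$c$ nor $c+md$ is zero. The coefficients show that $m^{c+md}\in k^\times$,
so $m$ is invertible in $k$.

For $g=n$, (\ref{eq.support}) gives $u_n=(1-\eta)\beta'+\eta\beta''$ with
$\beta',\beta''\in C_n$. Passing to the quotients $C_n$ and
$C_n[X;\rho]/(X^n-w)$ of $A_n$, we see as before that $\beta'$ and
$\beta''$ are units of $C_n$, say $\gamma'w^{s'}$ and $\gamma''w^{s''}$
with $\gamma',\gamma''\in k^\times$. Evaluate the common image of $u_P$
and $u_n$ in $L_n[X]/(f_n)$ at $(w,x)=(1,0)$ and at $(w,x)=(1,1)$. The
derivative $f_n'$ takes the values $-1$ and $n$ at these points, so
$$
\alpha(-1)^c(-n^n)^d=\gamma',\qquad\alpha\,n^c(-n^n)^d=\gamma'' .
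$$
Hence $n^c\in k^\times$. Since $c\neq0$, the integer $n$ is invertible in
$k$.

We have shown that $N=mn$ is invertible in $k$, which is false. Therefore
$f$ is not Frobenius, and (2) fails.
\end{proof}

For instance, in automorphism type the conjecture fails over $k=\ZZ$ in
every degree $m\geq2$. Over $k=\ZZ[\frac12]$ it holds for quadratic
polynomials and fails in every higher degree. Over the $p$-adic integers
it holds precisely in the degrees $m$ not congruent to $0$ or $1$ modulo
$p$.

\section{Comments and further questions}
The three classical types of skew polynomial rings give three different
answers to Miyashita's question. In derivation type all the polynomials
considered are Frobenius. In automorphism type the answer is given by
Theorem~\ref{thm.main}. In the general type no hypothesis on the ground
ring can help: every non-zero commutative ring maps to an infinite field,
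and Theorem~\ref{thm.finite} then applies in every degree $m\geq2$. By
Corollary~\ref{cor.field}, a non-zero derivation is indispensable both in
that theorem and in Proposition~\ref{prop.hirata}.

If $D=0$, then $\bigoplus_{0<i<m}x^iB$ is a $(B,B)$-bimodule complement of
$B$ in $A$. The extensions of Section~4 are therefore {\em biseparable} in
the sense of S.\ Caenepeel and L.\ Kadison \cite{CaeKad:bis}, i.e., split,
separable, and finitely generated projective on both sides. Their question
whether biseparable extensions are Frobenius was answered negatively in
\cite{GomLob:bis}. That counterexample also involves skew polynomial
rings, but as the rings of the extension, rather than through a quotient
$B\to R/fR$. Example~\ref{ex.small} shows that the answer remains negative
when $B$ is a commutative order and $A$ is free of rank two over $B$.

Proposition~\ref{prop.hirata} deals only with quadratic polynomials in
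characteristic different from $2$. We have not determined in which degrees
and characteristics there are Hirata separable polynomials that are not
Frobenius. Nor do we know whether Corollary~\ref{cor.field} extends from
the basis $1,x,\dots,x^{m-1}$ to separable extensions with an arbitrary
finite basis of elements normalising $B$.

\end{document}
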